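\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand\eps{\epsilon}
\newcommand\bu{{\bf u}}
\newcommand\bv{{\bf v}}
\newcommand\bU{{\bf U}}
\newcommand\bF{{\bf F}}
\newcommand\bS{{\bf S}}
\newcommand\bH{{\bf H}}
\newcommand\bh{{\bf h}}
\newcommand\bg{{\bf g}}
\newcommand\bq{{\bf q}}
\newcommand\br{{\bf r}}
\newcommand\tr{\mathop{\rm tr}}
\newcommand\dd{{\rm d}}

\begin{document}
\begin{frontmatter}

\title{A fluctuation relation for the local energy injection rate
in a shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the long-time statistics of the local energy injection in a
three-dimensional, volume-forced shear flow with thermal noise. At every
Reynolds number the probabilities of large positive and negative injection
are exponentially related. For the plane at height $y$ in a layer of unit
width the prefactor is $3/[\pi^2(1-3y+3y^2)]$ times the inverse temperature.
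The extremal events are streaks of explicitly known shape. For moderate
injection and weak noise the prefactor in the interior is only
$O(Re^{-2/3})$, so that the slope has a crossover. For the volume averaged
injection the large deviation function is found in closed form in the limit
of weak noise and large Reynolds number. No closure or Gaussian
approximation is used.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A fluid that is kept in motion by a steady force takes up energy on average,
but at a given place and time it may return energy to the drive. Local
measurements in turbulent flows suggest that the probabilities of such
opposite events are exponentially related \cite{Ciliberto}. Schumacher and
Eckhardt \cite{SE} found this behaviour for the instantaneous local injection
in simulations of a shear flow. The prefactor in the exponent changed across
the layer, and a Gaussian model reproduced it only near the centre. They left
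open whether the injection rate, with or without smoothing in time, obeys a
fluctuation relation, whether the slope changes at large uptake as in Farago's
Brownian model \cite{Farago}, and how the uptake is tied to coherent
structures.

For the total entropy production a fluctuation relation is known in reversible
chaotic systems \cite{GC} and in stochastic dynamics \cite{KLS}. For the power
injected into a dissipative flow an apparent relation may be an effect of short
averaging times \cite{Aumaitre} or of nearly Gaussian velocities \cite{Bandi}.
Costa and Dubrulle \cite{Costa} have recently tested it numerically on
logarithmic lattices. For the Navier-Stokes equation with thermal noise, Gess
{\it et al.} \cite{GHW} proved small-noise large deviation bounds on finite
time intervals.

Less is known about local observables. Local relations have been derived for
weakly coupled systems, or with correction terms for the surroundings
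\cite{Local}. Michel and Searles \cite{MS} obtained a modified prefactor by
assuming a linear dependence between the dissipation inside and outside the
observed region. Bodineau {\it et al.} \cite{BDL} showed that the relation
fails in general for partial currents. Mehl {\it et al.} and Uhl {\it et al.}
\cite{Hidden} found different slopes at small and large values in small
systems with hidden variables, the latter by a comparison with a parabola that
is close in spirit to the one below. To our knowledge a local relation and its
prefactor have not been derived from the nonlinear equations of fluid motion.

Here we give such a derivation for the flow of \cite{SE} and answer the three
questions for the time averaged injection. The main results are the local
relation (\ref{main}) with the prefactor (\ref{cplane}), the shape
(\ref{shape}) of the extremal events, the large deviation function
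(\ref{global}) and the crossover (\ref{cross}). Our setting differs from that
of \cite{SE} in two ways. The injection is averaged over long times and along
the stream, and we keep the thermal noise of the fluid \cite{LL}, which may be
arbitrarily weak.

The fluid fills a slab $V$ of size $2\pi\times1\times2\pi$, periodic in $x$ and
$z$, with free-slip walls at $y=0,1$ and zero total momentum. The force
$\bF=\nu\pi^2\bu_0$ belongs to the laminar flow $\bu_0=u_0(y){\bf e}_x$ with
$u_0=U_0\cos\pi y$, and $Re=U_0/\nu$. As in spectral simulations and in
fluctuating hydrodynamics, we retain the $N$ solenoidal modes with wave number
up to a cutoff $K\ge2\pi$. With $\Pi$ the orthogonal projection on these modes,
$A=-\nabla^2$ and $B(\bu,\bv)=\Pi[(\bu\cdot\nabla)\bv]$, the equation of motion
is
\begin{equation}
\dd\bu=[-B(\bu,\bu)-\nu A\bu+\bF]\,\dd t+(2\nu TA)^{1/2}\,\dd\beta\,.
\label{ns}
\end{equation}
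Here $\beta$ is a standard $N$-dimensional Brownian motion for the scalar
product $(\bu,\bv)=\langle\bu\cdot\bv\rangle_V$, and $T$ is the thermal energy
$k_BT_{\rm fluid}$ divided by the mass of the fluid. Unless a limit is stated,
$\nu$, $U_0$, $T>0$ and $K$ are arbitrary. By the {\em macroscopic limit} we
mean any sequence with $K\to\infty$ and $NT\to0$ at fixed $\nu$ and $U_0$. The
limit of long averaging times is always taken first.

\section{Energy balance}

Besides $\|\bu\|^2=(\bu,\bu)$ we use the dissipation norm and its dual,
\begin{equation}
\|\bu\|_+^2=(\bu,\nu A\bu)\,,\qquad \|\bg\|_-^2=(\bg,(\nu A)^{-1}\bg)\,,
\end{equation}
and write $(\cdot,\cdot)_+$ for the scalar product of the former. Since
$(B(\bu,\bv),\bv)=0$, the kinetic energy $E=\|\bu\|^2/2$ obeys
\begin{equation}
\dd E=[(\bF,\bu)-\|\bu\|_+^2+\nu T\tr A]\,\dd t
+(\bu,(2\nu TA)^{1/2}\dd\beta)\,.
\label{balance}
\end{equation}
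The first term is the injection rate, $(\bF,\bu)=(\bu_0,\bu)_+$. Its laminar
value is $\eps_0=\|\bu_0\|_+^2=\|\bF\|_-^2=\nu\pi^2U_0^2/2$.

We measure the local injection with a weight $\chi(y,z)$ and average it over a
time $\tau$,
\begin{equation}
\eps_\tau=\langle\chi\,\bF\cdot\bar\bu_\tau\rangle_V=(\bh,\bar\bu_\tau)\,,
\qquad \bar\bu_\tau=\frac1\tau\int_0^\tau\bu\,\dd t\,,\qquad
\bh=\Pi(\chi\bF)\ne0\,.
\end{equation}
The weight may select a streamwise line, a tube, a plane or the whole volume.
The laminar value of $\eps_\tau$ is $w_0=(\bh,\bu_0)$. Fields of the form
$\theta(y,z){\bf e}_x$ will be called streaks. They form a linear space that is
invariant under $A$ and contains $\bu_0$ and $\bh$, and $B$ vanishes on it.

For the volume average $\bh=\bF$ and $w_0=\|\bh\|_-^2=\eps_0$. For the plane
$\chi=\delta(y-y_0)$, $y_0\neq1/2$, expansion in cosines gives
$w_0=2\eps_0\cos^2\pi y_0$ and $\|\bh\|_-^2=\pi^2w_0G_K$, where
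\begin{equation}
G_K=\sum_{1\le n\le K/\pi}\frac{2\cos^2n\pi y_0}{n^2\pi^2}
\;\longrightarrow\;G=\frac13-y_0+y_0^2\qquad(K\to\infty)\,.
\label{green}
\end{equation}

Without noise the energy balance confines $\eps_\tau$ to a finite range.
Integration of (\ref{balance}) at $T=0$ and Jensen's inequality give
$\|\bar\bu_\tau-\bu_0/2\|_+^2\le\eps_0/4+E(0)/\tau$, and hence
\begin{equation}
|\eps_\tau-w_0/2|\le\|\bh\|_-\,[\eps_0/4+E(0)/\tau]^{1/2}\,.
\label{range}
\end{equation}
For the volume average this range shrinks to $[0,\eps_0]$ as $\tau\to\infty$,
so that negative values disappear (cf.\ \cite{Aumaitre}). For a plane, and
$K\to\infty$, it shrinks to
\begin{equation}
-b^*\le\eps_\tau/w_0\le1+b^*\,,\qquad
b^*=\frac{\pi\sqrt{G/8}}{|\cos\pi y_0|}-\frac12\,.
\label{bstar}
\end{equation}
All long-time averages outside these ranges are due to the noise.

Two properties of (\ref{ns}) will be needed. The first concerns the unforced
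fluid. For every retained field $\bU$,
\begin{equation}
\tr\,[\bv\mapsto B(\bv,\bU)]=0\,.
\label{trace}
\end{equation}
Indeed, the trace equals $\langle R_{ij}\partial_jU_i\rangle_V$, where
$R_{ij}=\sum_n\phi_{n,i}\phi_{n,j}$ for any orthonormal basis $\phi_n$ of the
retained modes. By translation and reflection symmetry in $x$ and $z$, $R$ is
diagonal and depends only on $y$. The plane averages of $\partial_xU_x$ and
$\partial_zU_z$ vanish, and so does that of $\partial_yU_y$ by
incompressibility. This proves (\ref{trace}).

The map $\bv\mapsto B(\bU,\bv)$ is antisymmetric and therefore traceless as
well. Thus $B(\bu,\bu)$ conserves both energy and phase space volume, and for
$\bF=0$ the Gaussian measure $\mu\propto\exp(-E/T)$ is stationary. In
$L^2(\mu)$ the Stokes part of the generator is symmetric and the nonlinear part
is antisymmetric. Reversing time therefore changes the sign of $B$, and
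$\bu\to-\bu$ restores it. The law $P_0$ of the stationary unforced process on
$[0,\tau]$ is thus invariant under
\begin{equation}
({\cal R}\bu)(t)=-\bu(\tau-t)\,,
\end{equation}
as in the periodic case \cite{GHW}.

The second property is the existence of a large deviation function. For
$W=\exp(E/2T)$ the generator ${\cal L}$ of (\ref{ns}) gives
\begin{equation}
\frac{{\cal L}W}{W}=\frac{(\bF,\bu)}{2T}-\frac{\|\bu\|_+^2}{4T}
+\frac\nu2\tr A\le c_1-c_2\|\bu\|^2
\end{equation}
with $c_2>0$. Hence $W\exp\int_0^t(c_2\|\bu\|^2-c_1)\dd t'$ is a
supermartingale. It follows that solutions are global, that $W$ has finite mean
in the stationary state, and that hitting times of a sufficiently large ball
have exponential moments of any prescribed order. The noise is nondegenerate,
so the process is strong Feller and irreducible. Under these conditions
Theorem 2.1 of Wu \cite{Wu} states that the occupation measure satisfies a
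large deviation principle with the convex Donsker-Varadhan functional. The
supermartingale also bounds the mean of $\exp(c_2\int_0^\tau\|\bu\|^2\dd t)$ by
a multiple of $\exp(c_1\tau)$, so the principle extends to the unbounded
observable $\bu$ by the usual truncation \cite{Unbounded}. In the large
deviation sense, therefore,
\begin{equation}
P(\bar\bu_\tau\approx\bU)\asymp\exp[-\tau I(\bU)/T]\,,\qquad
P(\eps_\tau\approx w)\asymp\exp[-\tau J(w)/T]\,,
\end{equation}
where $J(w)=\min\{I(\bU):(\bh,\bU)=w\}$. Both functions are nonnegative and
convex and have compact level sets. They are the same for all initial
distributions in which $W$ has finite mean, among them $\mu$ and the stationary
state.

\section{Statistical analysis of the energy injection rate}

We begin with two bounds on $I$. For every retained field $\bU$ and
$0\le\alpha\le1$,
\begin{align}
I(\bU)&\ge\alpha(1-\alpha)\|\bU\|_+^2-\alpha(\bF,\bU)\,,
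\label{lower}\\
I(\bU)&\le\tfrac14\|B(\bU,\bU)+\nu A\bU-\bF\|_-^2
+T\gamma\,\|\nabla\bU\|_\infty\,.
\label{upper}
\end{align}
Here $\|\nabla\bU\|_\infty$ is the maximum over $V$ of the operator norm of the
gradient, and $\gamma=\frac12(\tr A\,\tr A^{-1})^{1/2}$ does not depend on the
Reynolds number. Since $\tr A\le NK^2$, $\tr A^{-1}=O(K)$ and $K^3=O(N)$, we
have $\gamma=O(N)$. Thus $T\gamma\to0$ in the macroscopic limit.

To prove (\ref{lower}) we split the time average into a forward and a backward
martingale, a device due to Lyons and Zheng \cite{LZ}. For a fixed field $\bq$
let
\begin{equation}
M[\bq]=\Big((\nu A)^{-1}\bq\,,\;\bu(\tau)-\bu(0)
+\int_0^\tau[B(\bu,\bu)+\nu A\bu]\,\dd t\Big)\,.
\end{equation}
Under $P_0$ this is a Wiener integral, hence Gaussian with mean zero and
variance $2T\tau\|\bq\|_-^2$. The same is true of $M[\bq]\circ{\cal R}$. Only
the viscous term changes sign under ${\cal R}$, so
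\begin{equation}
M[\bq]-M[\bq]\circ{\cal R}=2\tau(\bq,\bar\bu_\tau)\,.
\label{fb}
\end{equation}
By Girsanov's formula the forced process started from $\mu$ has the density
$Z=\exp(M[\bF]/2T-\tau\eps_0/4T)$ with respect to $P_0$. For $0<\alpha<1$,
H\"older's inequality with exponents $1/(1-\alpha)$ and $1/\alpha$ gives
\begin{align}
\mathbb{E}\exp\frac{\tau(\bq,\bar\bu_\tau)}{T}
&=\mathbb{E}_0\exp\Big[\frac{M[\bF+\bq]}{2T}
-\frac{M[\bq]\circ{\cal R}}{2T}-\frac{\tau\eps_0}{4T}\Big]\nonumber\\
&\le\exp\Big[\frac{\tau}{4T}\Big(\frac{\|\bF+\bq\|_-^2}{1-\alpha}
+\frac{\|\bq\|_-^2}{\alpha}-\eps_0\Big)\Big]
=\exp\frac{\tau\|\bq+\alpha\bF\|_-^2}{4T\alpha(1-\alpha)}\,.
\end{align}
By Chebyshev's inequality
$I(\bU)\ge(\bq,\bU)-\|\bq+\alpha\bF\|_-^2/[4\alpha(1-\alpha)]$. The choice
$\bq=2\alpha(1-\alpha)\nu A\bU-\alpha\bF$ yields (\ref{lower}), and the cases
$\alpha=0,1$ follow by continuity.

Equation (\ref{fb}) also shows that
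$Z\circ{\cal R}=Z\exp[-\tau(\bF,\bar\bu_\tau)/T]$. Since ${\cal R}$ preserves
$P_0$ and changes the sign of $\bar\bu_\tau$, we recover the known symmetry
\cite{KLS}
\begin{equation}
I(-\bU)=I(\bU)+(\bF,\bU)\,.
\label{gc}
\end{equation}

To prove (\ref{upper}) we hold the flow near $\bU$, however unstable that state
may be, and compute the cost of doing so. Put $\bv=\bu-\bU$ and
$\br=B(\bU,\bU)+\nu A\bU-\bF$, and add to (\ref{ns}) the force
$\bg=\br+B(\bv,\bU)-\kappa\nu A\bv$ with $\kappa\ge0$. Then
\begin{equation}
\dd\bv=[-B(\bU+\bv,\bv)-(1+\kappa)\nu A\bv]\,\dd t+(2\nu TA)^{1/2}\dd\beta\,.
\end{equation}
The term $B(\bU+\bv,\bv)$ conserves $\|\bv\|$ and phase space volume. The
centred Gaussian with variance $T/(1+\kappa)$ in each mode is therefore exactly
stationary, and it is ergodic because the noise is nondegenerate.

Start the modified process $Q$ and the original process $P$ from this
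distribution. By Girsanov's formula the entropy of $Q$ relative to $P$ on
$[0,\tau]$ is ${\cal H}=\tau\,\mathbb{E}_Q\|\bg\|_-^2/4T$. The event
$\Omega=\{\|\bar\bu_\tau-\bU\|\le\delta\}$ has $Q(\Omega)\to1$, and the entropy
inequality gives $\log P(\Omega)\ge-({\cal H}+\log2)/Q(\Omega)$. Letting
$\tau\to\infty$ and then $\delta\to0$, we get
$I(\bU)\le\mathbb{E}_Q\|\bg\|_-^2/4$. In this mean the cross terms with $\br$
vanish because $\bv$ is centred, and the remaining cross term vanishes by
(\ref{trace}). With $\|B(\bv,\bU)\|\le\|\nabla\bU\|_\infty\|\bv\|$ we find
\begin{equation}
\mathbb{E}_Q\|\bg\|_-^2\le\|\br\|_-^2+\frac{T}{1+\kappa}
\Big(\|\nabla\bU\|_\infty^2\frac{\tr A^{-1}}{\nu}+\kappa^2\nu\tr A\Big)\,.
\end{equation}
For $\kappa=\nu^{-1}\|\nabla\bU\|_\infty(\tr A^{-1}/\tr A)^{1/2}$ the second
term is at most $4T\gamma\|\nabla\bU\|_\infty$. This proves (\ref{upper}).

We now apply the bounds to the local injection. Let $\bH=(\nu A)^{-1}\bh$ and
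\begin{equation}
\bS_w=\bu_0+\frac{w-w_0}{\|\bh\|_-^2}\,\bH\,,\qquad
J_0(w)=\frac{(w-w_0)^2}{4\|\bh\|_-^2}\,.
\end{equation}
The field $\bS_w$ is a streak with $(\bh,\bS_w)=w$. It is the laminar profile
plus the Stokes response to a force applied at the probe. As $B(\bS_w,\bS_w)=0$,
(\ref{upper}) gives $I(\bS_w)\le J_0(w)+T\gamma\|\nabla\bS_w\|_\infty$. For any
$\bU$ with $(\bh,\bU)=w$ we have $(\bU-\bS_w,\bH)_+=0$, so (\ref{lower}) with
$\alpha=1/2$ reads
\begin{equation}
I(\bU)\ge\tfrac14\|\bU-\bu_0\|_+^2-\tfrac14\eps_0
=J_0(w)+\tfrac14\|\bU-\bS_w\|_+^2-\tfrac14\eps_0\,.
\label{pyth}
\end{equation}
Together these enclose the large deviation function of the nonlinear flow,
\begin{equation}
-\tfrac14\eps_0\le J(w)-J_0(w)\le T\gamma\|\nabla\bS_w\|_\infty\,.
\label{sandwich}
\end{equation}
They also show that every minimizer $\bU_w^*$ in the definition of $J(w)$
satisfies
\begin{equation}
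\|\bU_w^*-\bS_w\|_+\le\Delta\,,\qquad
\Delta^2=\eps_0+4T\gamma\max_\pm\|\nabla\bS_{\pm w}\|_\infty\,.
\label{shape}
\end{equation}
Conditioned on $\eps_\tau\approx w$, the time averaged velocity concentrates on
these minimizers. The norm $\|\bS_w\|_+$ grows like $|w|$, whereas $\Delta$
grows only like $|w|^{1/2}$. Extremal events of either sign are thus produced
by the streak $\bS_w$, with a relative error that tends to zero.

Next we compare positive and negative injection. Being finite and convex, $J$
is continuous, so for $w\neq0$ the prefactor
\begin{equation}
C(w)=\lim_{\delta\to0}\lim_{\tau\to\infty}\frac{T}{\tau w}
\log\frac{P(|\eps_\tau-w|<\delta)}{P(|\eps_\tau+w|<\delta)}
=\frac{J(-w)-J(w)}{w}
\end{equation}
exists. It is the long-time counterpart of the quantity $C_0$ in \cite{SE}, in
units of $1/T$. With $C_\infty=w_0/\|\bh\|_-^2$ and
$\eps_\perp=\eps_0-C_\infty w_0$, the local fluctuation relation is
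\begin{equation}
|C(w)-C_\infty|\le\frac1{|w|}
\min\Big\{\frac{\Delta^2}{4}\,,\;\eps_\perp+\Delta\sqrt{\eps_\perp}\Big\}\,.
\label{main}
\end{equation}
It holds for all $w\ne0$ and for every weight, Reynolds number, temperature and
cutoff.

The first bound follows from (\ref{sandwich}) and
$J_0(-w)-J_0(w)=C_\infty w$. For the second, write
$\bu_0=C_\infty\bH+\bS_0$. Then $(\bS_0,\bH)_+=0$ and
$(\bS_0,\bS_w)_+=\|\bS_0\|_+^2=\eps_\perp$. The field $-\bU_w^*$ is admissible
for $J(-w)$, so (\ref{gc}) gives
\begin{equation}
J(-w)-J(w)\le(\bu_0,\bU_w^*)_+
=C_\infty w+\eps_\perp+(\bS_0,\bU_w^*-\bS_w)_+\,.
\end{equation}
By (\ref{shape}) the last term is at most $\Delta\sqrt{\eps_\perp}$. The same
inequality with $w$ replaced by $-w$ completes the proof.

For the volume average $C_\infty=1$ and $\eps_\perp=0$, and (\ref{main})
reduces to the usual global relation. For a local weight it shows that
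$C(w)=C_\infty+O(|w|^{-1/2})$. For the plane at height $y_0$ we have
$C_\infty=1/(\pi^2G_K)$, which for $K\to\infty$ becomes
\begin{equation}
C_\infty(y_0)=\frac{3}{\pi^2\,(1-3y_0+3y_0^2)}\,.
\label{cplane}
\end{equation}
This prefactor is independent of the Reynolds number and increases by a factor
of four from the walls to the centre. For a plane, $\|\nabla\bS_w\|_\infty$ is
bounded uniformly in $K$, because the partial sums of $\sum_n n^{-1}\sin n\xi$
are uniformly bounded. In the macroscopic limit the right hand side of
(\ref{main}) is therefore at most $\eps_0/(4|w|)$, uniformly in $Re$.

It remains to study moderate values of $w$. Here the noise need not act on the
streak directly. It can sustain weak streamwise vortices, which redistribute
the mean flow by the lift-up effect \cite{EP}. We use narrow vortices like
those in variational studies of transport \cite{Rolls}. Let $a(y)$ be smooth
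with compact support in $(0,1)$. Define a profile $\Theta(y)$ of zero mean and
an amplitude $s(y)$ by
\begin{equation}
\Theta'=m\,u_0'\,,\qquad m=\frac1{1+a^2}\,,\qquad s=-a\Theta'\,.
\end{equation}
For an integer $k\ge1$ the field
\begin{equation}
\bU=\big(\Theta+\sqrt2\,k^{-1}s\cos kz\,,\;\sqrt2\,\nu k\,a\cos kz\,,\;
-\sqrt2\,\nu a'\sin kz\big)
\label{rolls}
\end{equation}
is solenoidal and satisfies the boundary conditions. The $x$-component of
$(\bU\cdot\nabla)\bU-\nu\nabla^2\bU-\bF$ is
\begin{multline}
\nu(as-\Theta'+u_0')'+\sqrt2\,\nu k\,(a\Theta'+s)\cos kz\\
+\nu(as'-a's)\cos2kz-\sqrt2\,\nu k^{-1}s''\cos kz\,.
\end{multline}
The first two terms vanish by construction. The other two are $O(\nu U_0)$ and
contain no wave number below $k$, so they contribute $O(\nu U_0^2k^{-2})$ to
$\|\br\|_-^2$. The cross flow $\bU_\perp$ is $O(\nu k)$ and its gradient is
$O(\nu k^2)$. Its residual
$\nabla\cdot(\bU_\perp\otimes\bU_\perp-\nu\nabla\bU_\perp)$ therefore
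contributes $O(\nu^3k^4)$.

Reflection at the walls extends $\bU$ to a smooth periodic field, so
$\Pi\bU\to\bU$ with all derivatives as $K\to\infty$. For $Re\ge1$ we choose
$k=\lceil Re^{1/3}\rceil$ and obtain from (\ref{upper})
\begin{equation}
\limsup I(\Pi\bU)\le c\,\eps_0\,Re^{-2/3}\,,
\label{cheap}
\end{equation}
where $c$ depends only on $a$. Here and below $\limsup$ refers to the
macroscopic limit. By a choice of $a$, the function $m$ can approximate in
$L^1$ the indicator function of any interval, or zero.

A lower bound on $J$ follows from (\ref{lower}) by completing the square and
using the Cauchy-Schwarz inequality. For $0\le\alpha<1$,
\begin{equation}
J(w)\ge\frac{\alpha(1-\alpha)}{\|\bh\|_-^2}
\Big(w-\frac{w_0}{2(1-\alpha)}\Big)^2-\frac{\alpha\,\eps_0}{4(1-\alpha)}\,.
\label{jlower}
\end{equation}

For the volume average these estimates match. In the macroscopic limit,
followed by $Re\to\infty$, the upper and lower limits coincide and
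\begin{equation}
\frac{J(p\,\eps_0)}{\eps_0}\longrightarrow
\begin{cases}
0\,,&0\le p\le1\,,\\
|p|\,,&-1\le p\le0\,,\\
(p-1)^2/4\,,&|p|\ge1\,.
\end{cases}
\label{global}
\end{equation}
For $p\ge1$, (\ref{jlower}) with $\alpha=(p-1)/(2p)$ gives $J\ge J_0$, and
(\ref{sandwich}) gives the converse. This branch is thus exact at every
Reynolds number. For $0<p<1$ note that $(\bF,\bU)=\nu\int_0^1m\,u_0'^2\,\dd y$
can be made smaller than $p\,\eps_0$. Convexity between this value and $\eps_0$
together with (\ref{cheap}) gives $\limsup J/\eps_0=O(Re^{-2/3})$. Negative $p$
follow from (\ref{gc}). Finally, convexity and (\ref{gc}) give
$J(0)\le J(p\,\eps_0)+p\,\eps_0/2$ for all $p>0$, which settles $p=0$.

The limit (\ref{global}) is far from Gaussian. It is flat between zero and the
laminar injection and has a kink at the origin. Such features are also known
from weak-noise limits of finite-dimensional diffusions \cite{Weak}.

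For a plane we may take $0<y_0<1/2$ by symmetry. The field (\ref{rolls}) has
$w/w_0=\Theta(y_0)/u_0(y_0)$, and since $\Theta$ has zero mean,
\begin{equation}
\frac{\Theta(y_0)}{\pi U_0}=-\int_0^{y_0}y\,m\sin\pi y\,\dd y
+\int_{y_0}^1(1-y)\,m\sin\pi y\,\dd y\,.
\end{equation}
If $m$ approaches the indicator of $(0,y_0)$, so that the vortices mix the
fluid above the plane, then $w/w_0\to-b$ with
\begin{equation}
b=\frac{\tan\pi y_0}{\pi}-y_0>0\,.
\end{equation}
If $m$ approaches the indicator of $(y_0,1)$, then $w/w_0\to1+b$. By
(\ref{cheap}) and convexity, $\limsup J/\eps_0=O(Re^{-2/3})$ uniformly for
$w/w_0$ in any closed subinterval of $(-b,1+b)$. The flat part of the local
large deviation function thus extends to negative injection.

The flat part cannot extend beyond $[-b^*,1+b^*]$. Outside that interval
(\ref{jlower}) with small $\alpha$ bounds $J/\eps_0$ away from zero, uniformly
in $Re$ and $T$. Near the centre the two intervals almost agree. At $y_0=0.4$,
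for example, $b\approx0.58$ and $b^*\approx0.60$.

Now fix $0<p_1<p_2<b$. A convex function with values in $[0,\eta]$ on
$|w|\le p_2w_0$ has slopes of modulus at most $\eta/[(p_2-p_1)w_0]$ on
$|w|\le p_1w_0$. Applying this to $J$, and recalling (\ref{main}), we arrive at
\begin{equation}
\begin{aligned}
\limsup|C(w)|&\le c\,Re^{-2/3}&&\mbox{for }0<w\le p_1w_0\,,\\
\limsup|C(w)-C_\infty(y_0)|&\le\eps_0/(4w)&&\mbox{for all }w>0\,,
\end{aligned}
\label{cross}
\end{equation}
where $c$ depends only on $y_0$ and $p_1$. At large Reynolds numbers the
prefactor therefore crosses over from nearly zero to the value (\ref{cplane}),
and it does so at injection rates of the order of the laminar one.

\section{Concluding remarks}

We have shown that the time averaged local energy injection in a shear flow
with thermal noise obeys a fluctuation relation in its tails, with an explicit
position dependent prefactor and an explicit error. The reason is that streaks
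do not interact with themselves, while by (\ref{lower}) no other motion can
lower the cost by more than $\eps_0/4$. At moderate injection weak vortices
make both signs almost equally cheap. At large Reynolds numbers no single
effective temperature can then describe the injection in an interior plane,
although the volume average obeys the global relation exactly. None of the
arguments requires us to know whether the stationary state is laminar or
turbulent.

The proof of (\ref{main}) uses only energy conservation by the nonlinear term,
the symmetries in $x$ and $z$, and a force that is a streak. It applies without
change to no-slip walls if the Stokes eigenfunctions of the channel are used.
For plane Poiseuille flow with a constant force $F$, and $K\to\infty$, one has
$w_0=F^2y_0(1-y_0)/(2\nu)$ and $\|\bh\|_-^2=F^2y_0(1-y_0)/\nu$. The prefactor is
then $C_\infty=1/2$ at every height.

The instantaneous pointwise distribution measured in \cite{SE} is not
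determined by these results. Nor do they resolve the chaotic fluctuations
inside the range (\ref{bstar}), whose rates need not scale with $1/T$. The
events outside that range are extremely rare at molecular noise levels, so that
a numerical test would need enhanced noise or rare event sampling. The exact
form of the crossover also remains open, as does the question whether
$x$-dependent motions close the gap between $b$ and $b^*$.

\end{document}
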